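\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Unconditional uniqueness for the derivative nonlinear Schr\"odinger equation by Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kishimoto showed that a solution of the derivative nonlinear Schr\"odinger equation, on the line or on the torus, is determined within $L^\infty_tH^{1/2}_x$ by its initial value.
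We give a short proof of this theorem, which works without change in the larger class $L^\infty_tH^{1/4}_x$.
To each weak solution we attach a fundamental matrix of the Kaup--Newell system that is entire in the spectral parameter.
For two solutions with the same initial value, the quotient of these matrices has finite order and is bounded on sufficiently many rays, so it is the identity.
No gauge transformation, normal form, frequency decomposition or dispersive estimate is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the Cauchy problem for the derivative nonlinear Schr\"odinger equation
\begin{alignat}{2}
i\partial_tu+\partial_x^2u&=i\lambda\partial_x\big(|u|^2u\big),&\qquad &(t,x)\in(-T,T)\times\M,\label{dnls}\\
u(0,x)&=u_0(x),& &x\in\M,\label{ic}
\end{alignat}
with $\lambda\in\R\setminus\{0\}$, $0<T<\infty$, and $\M=\R$ or $\M=\T=\R/2\pi\mathbb{Z}$.

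Local well-posedness in $H^{1/2}$ is due to Takaoka \cite{T99} on the line and to Herr \cite{H06} on the torus.
Complete integrability has since led to global well-posedness in $L^2(\R)$ \cite{HGKNV}, in $H^{1/6}(\T)$ under a restriction on the mass \cite{KNV}, and in $H^1(\T)$ \cite{BP}.
At low regularity, such constructions single out the solution either within an auxiliary space or as a limit of smooth solutions.
Following Kato \cite{Kato}, one speaks of \emph{unconditional uniqueness} if the Sobolev regularity alone determines it.
For \eqref{dnls} this was proved in $H^1(\R)$ by Win \cite{W08}, and in $H^s$ with $s>1/2$ by Mosincat and Yoon \cite{MY} on $\R$ and by Kishimoto \cite{K19} on $\T$.
Kishimoto \cite{K25} then reached the class $L^\infty_tH^{1/2}_x$ on both domains.
His proof combines a gauge transformation, refined Strichartz estimates and multilinear multiplier bounds with a finite and then an infinite sequence of normal form reductions.
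Our purpose is to prove his theorem by a simpler route.

By a solution we mean a function $u\in L^\infty(-T,T;H^s(\M))$, $s\geq1/4$, that satisfies \eqref{dnls} in the sense of distributions.
It has a representative in $C([-T,T];L^2(\M))$ (see Appendix~\ref{app}), which we always use and which gives a meaning to \eqref{ic}.
The case $s=1/2$ of the following statement is \cite[Theorem~1.1]{K25}.

\begin{thm}\label{thm:main}
Let $\M=\R$ or $\T$, and let $s\geq1/4$.
Two solutions of \eqref{dnls} in $L^\infty(-T,T;H^s(\M))$ with the same initial value coincide on $[-T,T]$.
\end{thm}

\begin{rem}
(i) The exponent $1/4$ comes from the embedding $H^{1/4}\subset L^4$.
The range $1/4\leq s<1/2$ is part of the range $1/6\leq s<1/2$ left open in \cite{K25}, and it appears to be new.
We do not treat $s<1/4$.

(ii) The argument of \cite{K25} avoids integrability on purpose, with the modified Benjamin--Ono equation in view, and it estimates the difference of two solutions.
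Ours depends on the Lax pair and yields no such estimate.
\end{rem}

Let us outline the proof.
Kaup and Newell \cite{KN} wrote \eqref{dnls} as the compatibility condition of a $2\times2$ system $\partial_x\Psi=U\Psi$, $\partial_t\Psi=V\Psi$, whose coefficients are polynomials in a parameter $z\in\C$.
Given solutions $u,\tilde u$ with the same initial value, let $\Psi,\tilde\Psi$ be the corresponding fundamental matrices, equal to $I$ at $(t,x)=(0,0)$.
For fixed $(t,x)$, the quotient $\Psi\tilde\Psi^{-1}$ is an entire function of $z$ of finite order, and it equals $I$ at $z=0$.
On a ray where $z^2\notin\R$ and $|z|$ is large, $\Psi$ can be expressed through the two Weyl solutions, that is, those decaying as $x\to-\infty$ or as $x\to+\infty$.
Their phases are large, but the large parts are the same for $u$ and $\tilde u$.
The quotient is therefore bounded on the ray.
The theorems of Phragm\'en--Lindel\"of and Liouville now give $\Psi=\tilde\Psi$, and hence $u=\tilde u$.

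Several of these ideas are classical.
The final step is modelled on Bennewitz's proof of the Borg--Marchenko theorem \cite{B01}, and the quotient of two fundamental matrices is the basic object in the method of spectral mappings \cite{Y02}.
The closest earlier approach to evolution equations that we know is that of Sakhnovich \cite{S14,S15}, who derives uniqueness theorems for more regular solutions of integrable equations from the evolution of Weyl functions.
Deriving conservation laws from a Riccati equation is standard \cite{WSK}, and so is recovering the mass as $z\to\infty$ (see \cite{KNV,BP}).
Lax operators have also been used, through their Green's functions, to prove uniqueness of rough solutions of KdV and mKdV \cite{CKV,O26}.
What we add is a construction of $\Psi$ for weak solutions, and a bound on the difference of the phases that requires only $L^2$ and $L^4$ norms.
We use no result from well-posedness theory or inverse scattering.

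Section~\ref{sec:pre} puts the Lax system in a form that makes sense for weak solutions.
Section~\ref{sec:fund} constructs $\Psi$.
Section~\ref{sec:weyl} studies the Weyl solutions and ends with the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

After replacing $u(t,x)$ by $|\lambda|^{1/2}u(t,(\operatorname{sgn}\lambda)x)$, we may assume $\lambda=1$.
We write $L^p=L^p(\M)$, $C_TX=C([-T,T];X)$ and $L^q_TX=L^q(-T,T;X)$.
Apart from the equation, all that we use about a solution is
\begin{equation}\label{class}
u\in C_T(L^2\cap L^3),\qquad \sup_{|t|\leq T}\big(\|u(t)\|_{L^2}+\|u(t)\|_{L^4}\big)<\infty ;
\end{equation}
see Appendix~\ref{app}.
Constants, including those implicit in $\lesssim$ and $O(\cdot)$, may depend on $T$ and on this supremum, but not on $t$, $x$ or $z$.

Functions on $\T$ are regarded as periodic functions on $\R$, so that in both cases we work on the strip $\Omega=[-T,T]\times\R$.
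The symbol $|\cdot|$ also denotes the Euclidean norm of a vector and the operator norm of a matrix.
We fix $\eta\in C_c^\infty(0,1)$ with $\eta\geq0$ and $\int\eta=1$.

\subsection{The Lax pair}

For $z\in\C$, set
\begin{gather*}
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Q=\begin{pmatrix}0&u\\ \bar u&0\end{pmatrix},\\
U=-iz^2\sigma+zQ,\qquad A=iz\sigma Q,\qquad B=(2z^2+|u|^2-A)U.
\end{gather*}
Then $\sigma Q=-Q\sigma$ and $Q^2=|u|^2I$, and \eqref{dnls} reads $\partial_tQ=i\sigma\partial_x^2Q+\partial_x(Q^3)$.

Suppose for a moment that $u$ is any smooth function.
The second Kaup--Newell matrix is $V=(2z^2+|u|^2)U+\partial_xA$.
Since
\begin{align*}
[U,V]&=iz[U,\sigma\partial_xQ]=2z^3\partial_xQ-iz^2\sigma\,\partial_x|u|^2,\\
\partial_xV&=2z^3\partial_xQ-iz^2\sigma\,\partial_x|u|^2+z\partial_x(Q^3)+iz\sigma\partial_x^2Q,
\end{align*}
we have
\begin{equation}\label{curv}
\partial_tU-\partial_xV+[U,V]=z\big(\partial_tQ-i\sigma\partial_x^2Q-\partial_x(Q^3)\big).
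\end{equation}
Moreover,
\begin{equation}\label{divform}
V\psi=\partial_x(A\psi)+B\psi\qquad\text{whenever}\quad\partial_x\psi=U\psi.
\end{equation}
The matrices $A$ and $B$ contain no derivative of $u$ and are at most cubic in $u$.
Hence the following definition makes sense under \eqref{class}.

\begin{defn}
A \emph{Lax solution} with parameter $z$ is a continuous function $\psi$ on $\Omega$, with values in $\C^2$ or in the $2\times2$ matrices, such that
\begin{alignat}{2}
\partial_x\psi&=U\psi&\qquad&\text{in $\mathcal{D}'(\R)$, for every $t\in[-T,T]$},\label{Lx}\\
\partial_t\psi&=\partial_x(A\psi)+B\psi&&\text{in $\mathcal{D}'((-T,T)\times\R)$}.\label{Lt}
\end{alignat}
\end{defn}

Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
From $J\sigma J=-\sigma$ and $J\bar QJ=Q$ we get $J\overline{U(\bar z)}J=U(z)$, and the same identity for $A$ and $B$.
Thus
\begin{equation}\label{sym}
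\text{if $\psi$ is a Lax solution with parameter $\bar z$, then $J\bar\psi$ is one with parameter $z$.}
\end{equation}

\section{The Lax system: I. The fundamental matrix}\label{sec:fund}

Let $u$ be a solution of \eqref{dnls}.
It is too rough for \eqref{Lt} to be read as an ordinary differential equation at a fixed $x$.
Instead, we average over an interval on which solutions of \eqref{Lx} are almost constant.

\subsection{A growth estimate}

Let $R\geq1$ and $|z|\leq R$.
Put $\ell=cR^{-2}$, with $c\in(0,1)$ so small that
\[ \int_y^{y+\ell}|U|\,dx\leq R^2\ell+R\ell^{1/2}\|u\|_{L^\infty_TL^2}=c+c^{1/2}\|u\|_{L^\infty_TL^2}\leq\frac14 . \]
As $e^{1/4}-1<1/2$, Gronwall's inequality shows that every solution of \eqref{Lx} satisfies
\begin{equation}\label{osc}
|\psi(t,x)-\psi(t,y)|\leq\tfrac12|\psi(t,y)|\qquad(y\leq x\leq y+\ell).
\end{equation}
We shall average against $\chi(x)=\ell^{-1}\eta(x/\ell)$.

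\begin{lem}\label{lem:growth}
Every Lax solution with parameter $|z|\leq R$ satisfies
\[ |\psi(t,y)|\leq e^{CR^6}|\psi(t',y)|\qquad(t,t'\in[-T,T],\ y\in\R). \]
In particular, a Lax solution is determined by its value at $(0,0)$.
\end{lem}

\begin{proof}
Let $m(t)=\int\chi(x-y)\psi(t,x)\,dx$.
By \eqref{osc}, $\frac13|m(t)|\leq|\psi(t,x)|\leq3|m(t)|$ for $y\leq x\leq y+\ell$.
By \eqref{Lt},
\[ m'(t)=\int\big(\chi(x-y)B-\chi'(x-y)A\big)\psi\,dx . \]
Here $|\chi|\lesssim R^2$, $|\chi'|\lesssim R^4$, $|A|\leq R|u|$ and $|B|\lesssim R^4(1+|u|^3)$.
Hence $|m'|\lesssim R^6|m|$, and Gronwall's inequality gives the estimate.
If $\psi(0,0)=0$, then $\psi(0,\cdot)=0$ by \eqref{Lx}, and so $\psi=0$.
\end{proof}

\subsection{Existence and analyticity}

\begin{prop}\label{prop:fund}
For each $z\in\C$ there is a unique matrix Lax solution $\Psi(t,x;z)$ with $\Psi(0,0;z)=I$.
It is invertible and entire in $z$, it equals $I$ at $z=0$, and
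\begin{equation}\label{order}
|\Psi(t,x;z)^{\pm1}|\leq\exp\big(C(1+|x|)(1+|z|)^6\big).
\end{equation}
\end{prop}

\begin{proof}
Fix $R\geq1$, let $|z|<R$, and write $\langle f\rangle=\int\chi f\,dx$.
For each $t$, let $\Phi(t,\cdot)$ be the matrix solution of \eqref{Lx} with $\Phi(t,0)=I$.
Its Picard series shows that it is holomorphic in $z$ and depends continuously on $u(t)\in L^2$, locally uniformly in $(x,z)$.
By \eqref{osc} we have $|\langle\Phi\rangle-I|\leq1/2$, so we may define
\[ F=\Phi\langle\Phi\rangle^{-1},\qquad G(t)=\int(\chi B-\chi'A)F\,dx . \]
Both are continuous in all variables and holomorphic in $z$.
The matrix $F$ is invertible, solves \eqref{Lx}, and has $\langle F\rangle=I$.
We claim that, in the sense of distributions,
\begin{equation}\label{claim}
\partial_tF=\partial_x(AF)+BF-FG .
\end{equation}

To prove this, let $\eta_n(x)=n\eta(nx)$ and $u_n=\eta_n*u$, and mark the objects built from $u_n$ with a subscript $n$.
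The same $\chi$ can be used for all $n$, because $\|u_n(t)\|_{L^2}\leq\|u(t)\|_{L^2}$.
By \eqref{dnls} and \eqref{class}, $u_n$ and its $x$-derivatives are $C^1$ on $\Omega$, and hence so are $F_n$ and its $x$-derivatives.
We have $u_n\to u$ in $C_TL^2\cap L^4_TL^4$.
Therefore $F_n^{\pm1}\to F^{\pm1}$ locally uniformly on $\Omega$, $A_n\to A$ and $B_n\to B$ in $L^1_{\mathrm{loc}}(\Omega)$, and
\[ E_n:=\eta_n*(Q^3)-Q_n^3\to0\qquad\text{in }L^{4/3}_TL^{4/3}. \]
For $u_n$, the right-hand side of \eqref{curv} is $z\partial_xE_n$.
Together with $\partial_xF_n=U_nF_n$, this gives
\[ \partial_x\Big(F_n^{-1}\big(\partial_tF_n-V_nF_n-zE_nF_n\big)\Big)=zF_n^{-1}[U_n,E_n]F_n . \]
The right-hand side tends to zero in $L^1_{\mathrm{loc}}(\Omega)$, since $U_n$ is bounded in $L^4_{\mathrm{loc}}(\Omega)$.
Integrate from $0$ to $x$, and call the constant of integration $-H_n(t)$.
By \eqref{divform} we obtain
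\begin{equation}\label{approx}
\partial_tF_n=\partial_x(A_nF_n)+B_nF_n-F_nH_n+r_n,\qquad r_n\to0\ \text{ in }L^1_{\mathrm{loc}}(\Omega).
\end{equation}
Now apply $\langle\cdot\rangle$.
Since $\langle F_n\rangle=I$ and $\langle\partial_tF_n\rangle=0$, we find $H_n=G_n+\langle r_n\rangle$, which tends to $G$ in $L^1(-T,T)$.
Letting $n\to\infty$ in \eqref{approx} proves \eqref{claim}.

Let $Y(t)$ solve $Y'=GY$ with $Y(0)=F(0,0)^{-1}$.
By \eqref{claim}, $\Psi=FY$ is a Lax solution with $\Psi(0,0)=I$.
It is invertible, and holomorphic in $|z|<R$.
By Lemma~\ref{lem:growth} it is unique, hence independent of $R$, hence entire.
At $z=0$ we have $U=A=B=0$, so $\Psi=I$.
Finally, let $v\in\C^2\setminus\{0\}$ and $R=1+|z|$.
Lemma~\ref{lem:growth} and Gronwall's inequality for \eqref{Lx} bound both $|\Psi(t,x)v|/|v|$ and its reciprocal by $\exp(CR^6+CR^2(1+|x|))$.
This gives \eqref{order}.
\end{proof}

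\section{The Lax system: II. Weyl solutions}\label{sec:weyl}

We now study $\Psi$ on the sixteen rays
\[ \Gamma=\big\{re^{i(2j+1)\pi/16}: r>0,\ j=0,\dots,15\big\}. \]
The set $\Gamma$ is invariant under complex conjugation, and $|\im z^2|\geq|z|^2/3$ on it.
In the next three subsections, $z\in\Gamma$ and $|z|$ is sufficiently large.

\subsection{The Riccati equation}

The ratio $\gamma=\psi_2/\psi_1$ of the components of a solution of \eqref{Lx} obeys
\begin{equation}\label{ric}
\partial_x\gamma=2iz^2\gamma+z(\bar u-u\gamma^2).
\end{equation}
We begin by finding a small solution of this equation.
Let $C_b$ denote the space of bounded continuous functions on $\M$.

\begin{lem}\label{lem:ric}
There is $\gamma\in C_TC_b$ with $|\gamma|\leq1/2$ that solves \eqref{ric} for each $t$, and $\gamma(t)$ is determined by $u(t)$ and $z$.
The function $\rho=zu\gamma$ satisfies, for every $t$,
\begin{gather}
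\|\rho(t)\|_{L^1}+\|\rho(t)\|_{L^2}\lesssim1,\label{rho}\\
2\rho(t)\to i|u(t)|^2\quad\text{in $L^1$ as $z\to\infty$ in $\Gamma$}.\label{mass}
\end{gather}
\end{lem}

\begin{proof}
Let $\pm$ be the sign of $\im z^2$.
The kernel $k_z(x)=\pm e^{2iz^2x}\mathbf{1}_{\pm x>0}$ is a fundamental solution of $\partial_x-2iz^2$ on $\R$, and $|k_z(x)|\leq e^{-2|z|^2|x|/3}$.
For convolution over $\R$ and $p=2,4$, the inequalities of Minkowski and H\"older give
\begin{equation}\label{young}
\|k_z*f\|_{L^p}\lesssim|z|^{-2}\|f\|_{L^p},\qquad\|k_z*f\|_{L^\infty}\lesssim|z|^{-2+2/p}\|f\|_{L^p}.
\end{equation}
(On $\T$, apply H\"older's inequality on each period and sum a geometric series.)
Consider the map
\[ \gamma\mapsto zk_z*(\bar u-u\gamma^2) \]
on the closed ball of radius $1/2$ in $C_TC_b$.
By the second bound in \eqref{young} with $p=2$, it takes values in $C_TC_b$.
By the same bound with $p=4$, both its values and its Lipschitz constant are $O(|z|^{-1/2})$.
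It is thus a contraction, and its fixed point $\gamma=O(|z|^{-1/2})$ solves \eqref{ric}.
The map is also a contraction at each fixed time, so $\gamma(t)$ depends only on $u(t)$ and $z$.

The first bound in \eqref{young} gives $\|z\gamma(t)\|_{L^p}\lesssim1$ for $p=2,4$, which implies \eqref{rho}.
It also gives $\|z^2k_z*(u\gamma^2)\|_{L^2}\lesssim|z|^{-1}$.
Along each ray, $-2iz^2k_z(x)=|z|^2\kappa(|z|^2x)$ for a fixed $\kappa\in L^1(\R)$ with $\int\kappa=1$, so these kernels form an approximate identity.
Hence $2z\gamma(t)\to i\bar u(t)$ in $L^2$, and \eqref{mass} follows.
\end{proof}

\subsection{Evolution of the phase}

The function $\gamma$ was constructed separately at each time.
The growth estimate shows that it comes from a single Lax solution.

\begin{lem}\label{lem:phase}
There is a continuous function $\theta$ on $\Omega$ with $\theta(0,0)=0$ such that $e^\theta\binom{1}{\gamma}$ is a Lax solution.
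It satisfies
\begin{align}
\partial_x\theta&=-iz^2+\rho,\label{thx}\\
\partial_t\theta&=-2iz^4+i\partial_x\rho+2z^2\big(2\rho-i|u|^2\big)+|u|^2\rho+i\rho^2,\label{tht}
\end{align}
the first equation for every $t$, and the second in the sense of distributions.
\end{lem}

\begin{proof}
By \eqref{ric}, the function
\[ \varphi=e^h\binom1\gamma,\qquad h(t,x)=-iz^2x+\int_0^x\rho(t,y)\,dy, \]
solves \eqref{Lx} for each $t$.
By \eqref{rho}, $\re h=x\im z^2+O(1+|x|)$.
Thus $\varphi(t,x)\to0$ as $x\to\mp\infty$, where $\pm$ is again the sign of $\im z^2$.

The Lax solution $\psi=\Psi\,\varphi(0,0)$ agrees with $\varphi$ at $t=0$.
By Lemma~\ref{lem:growth}, $\psi(t,x)\to0$ as $x\to\mp\infty$ for every $t$.
The Wronskian $\det(\varphi,\psi)$ is independent of $x$, because $\operatorname{tr}U=0$, and so it vanishes.
This means that $\psi_2=\gamma\psi_1$.
Since $\Psi$ is invertible, $\psi_1$ has no zeros, and we can write $\psi_1=e^\theta$ with $\theta$ continuous and $\theta(0,0)=0$.

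The first row of \eqref{Lx} gives \eqref{thx}.
The first row of \eqref{Lt} is $\partial_t\psi_1=\partial_xa+b$, where
\[ a=i\rho\,\psi_1,\qquad b=\big((2z^2+|u|^2)(\rho-iz^2)-iz^2|u|^2+z^2\rho\big)\psi_1 . \]
It follows that
\[ \partial_t\log\psi_1=\partial_x\Big(\frac a{\psi_1}\Big)+\frac{a\,\partial_x\psi_1}{\psi_1^2}+\frac b{\psi_1}. \]
Indeed, this identity holds locally for the space-time mollifications of $\psi_1,a,b$.
It passes to the limit because $\psi_1$ is continuous and has no zeros, $a$ and $\partial_x\psi_1$ are in $L^2_{\mathrm{loc}}$, and $b$ is in $L^1_{\mathrm{loc}}$.
Inserting $a$, $b$ and $\partial_x\psi_1=(\rho-iz^2)\psi_1$ gives \eqref{tht}.
\end{proof}

\subsection{Comparison of two phases}

Let $\tilde u$ be a second solution with $\tilde u(0)=u(0)$, and mark the objects built from it with a tilde.
By Lemma~\ref{lem:ric} and \eqref{thx}, we have $\tilde\gamma=\gamma$, $\tilde\rho=\rho$ and $\tilde\theta=\theta$ at $t=0$.
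The only obstacle to a uniform bound on $\theta-\tilde\theta$ is the term with the factor $z^2$ in \eqref{tht}.
On the line this term disappears at spatial infinity, and on the torus its mean is conserved.

\begin{lem}\label{lem:diff}
The difference $\delta=\theta-\tilde\theta$ satisfies $|\delta|\lesssim1$ on $\Omega$, uniformly in $z$.
\end{lem}

\begin{proof}
By \eqref{thx} and \eqref{rho}, $\|\partial_x\delta(t)\|_{L^1}\lesssim1$.
It therefore suffices to bound a spatial average of $\delta(t)$ and, on $\T$, to check that $\delta(t)$ is periodic.

\medskip\noindent
\underline{Case $\M=\R$}.
Fix $z$.
By \eqref{tht}, \eqref{rho} and \eqref{class}, $\partial_t\delta=\partial_xf+g$ with $f,g\in L^1(\Omega)$.
Since $\delta(0)=0$,
\[ \int\eta(x-y)\delta(t,x)\,dx=\int_0^t\!\!\int\big(\eta(x-y)g-\eta'(x-y)f\big)\,dx\,dt'\to0\qquad(y\to\infty). \]
Hence $|\delta(t,x)|\leq\|\partial_x\delta(t)\|_{L^1}\lesssim1$.

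\medskip\noindent
\underline{Case $\M=\T$}.
The right-hand side of \eqref{tht} is periodic in $x$.
Therefore
\[ \theta(t,x+2\pi)-\theta(t,x)=-2\pi iz^2+\int_\T\rho(t,y)\,dy \]
does not depend on $t$.
So $\int_\T\rho$ is conserved for all large $z\in\Gamma$, and by \eqref{mass} so is $\int_\T|u|^2$.
The same is true for $\tilde u$, with the same initial values.
Consequently $\delta$ is periodic, and the terms with the factor $z^2$ cancel when we integrate the difference of the two equations \eqref{tht} over $\T$.
What remains is
\[ \frac d{dt}\int_\T\delta\,dx=\int_\T\big(|u|^2\rho+i\rho^2-|\tilde u|^2\tilde\rho-i\tilde\rho^2\big)\,dx, \]
which is $O(1)$ by \eqref{rho} and \eqref{class}.
Thus $\int_\T\delta(t)\,dx=O(1)$.
\end{proof}

\subsection{Proof of the main theorem}

We use the Phragm\'en--Lindel\"of theorem in the following form \cite[\S5.61]{Ti}: an entire function that is $O(\exp|z|^\beta)$, and is bounded on the two sides of a sector of opening less than $\pi/\beta$, is bounded in that sector.

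\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u,\tilde u$ be as above, and write $f^*(z)=\overline{f(\bar z)}$ for scalar functions of $z$.
For large $z\in\Gamma$, put
\[ W=\begin{pmatrix}1&\gamma^*\\ \gamma&1\end{pmatrix}. \]
Then $|W-I|\leq1/2$, so $|W^{\pm1}|\leq2$.
By Lemma~\ref{lem:phase} and \eqref{sym}, both columns of $W\diag(e^\theta,e^{\theta^*})$ are Lax solutions.
As Lax solutions are determined by their values at the origin,
\[ \Psi=W\diag\big(e^\theta,e^{\theta^*}\big)\,W(0,0)^{-1}. \]
The corresponding formula holds for $\tilde\Psi$, and $\tilde W(0,0)=W(0,0)$.
Hence
\begin{equation}\label{quot}
\Psi\tilde\Psi^{-1}=W\diag\big(e^\delta,e^{\delta^*}\big)\,\tilde W^{-1}.
\end{equation}

Fix $(t,x)\in\Omega$, and let $P(z)=\Psi(t,x;z)\tilde\Psi(t,x;z)^{-1}$.
By Proposition~\ref{prop:fund}, $P$ is entire, $P(0)=I$, and $P(z)=O(\exp|z|^7)$, with a constant that now depends on $x$.
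By \eqref{quot} and Lemma~\ref{lem:diff}, $P$ is bounded on $\Gamma$.
The rays of $\Gamma$ cut the plane into sectors of opening $\pi/8<\pi/7$, so each entry of $P$ is bounded on $\C$.
By Liouville's theorem, $P\equiv I$.

Thus $\Psi=\tilde\Psi$ on $\Omega$ for every $z$.
Since $U=(\partial_x\Psi)\Psi^{-1}$, it follows that $U=\tilde U$.
Taking $z=1$, we conclude that $u(t)=\tilde u(t)$ for all $t\in[-T,T]$.
\end{proof}

\appendix
\section{Continuity in time of weak solutions}\label{app}

Let $u\in L^\infty_TH^{1/4}$ satisfy \eqref{dnls} in the sense of distributions.
Since $H^{1/4}\subset L^2\cap L^4$, we have $|u|^2u\in L^\infty_TL^1\subset L^\infty_TH^{-1}$, and the equation gives $\partial_tu\in L^\infty_TH^{-2}$.
After a change on a null set of times, $u$ is therefore a Lipschitz map from $[-T,T]$ to $H^{-2}$.
By weak compactness, the $H^{1/4}$ bound then holds at every time.
Interpolation between $H^{-2}$ and $H^{1/4}$ shows that $u\in C_TH^{1/6}$.
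As $H^{1/6}\subset L^2\cap L^3$, this proves \eqref{class}.

\end{document}
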